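\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\VP}{\mathsf{VP}^0}
\newcommand{\VNP}{\mathsf{VNP}^0}
\newcommand{\Orth}{\mathcal{O}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\poly}{poly}

\title{Computing polynomials with nonnegative coefficients\\ without subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin, Grigoriev and Koshevoy asked whether a polynomial with nonnegative coefficients can become much harder to compute when only addition, multiplication and division are allowed. We show that it can, unless the polynomial hierarchy collapses. This happens for multilinear polynomials with $0/1$ coefficients and formulas of linear size, and for the generating function of the principal minors of a P-matrix. We also show that this generating function has a small subtraction-free circuit when the matrix is positive definite. Finally, the lower bound for P-matrices cannot be made unconditional without proving the constant-free version of Valiant's conjecture.
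\end{abstract}

\section{Introduction}

A generating function is a sum of positive terms, and yet the fastest way to evaluate it often passes through negative numbers. Spanning trees and perfect matchings of planar graphs, for instance, are counted by determinants. Subtraction has a price. It is the only arithmetic operation that can ruin the relative precision of a computation on positive numbers. It also has no tropical counterpart, and so it prevents us from turning a counting algorithm into an optimisation algorithm.

Circuits that use only addition, multiplication and division are called \emph{subtraction-free} by Fomin, Grigoriev and Koshevoy~\cite{FGK16} and \emph{positive} by Heinrich and M\"uller~\cite{HM21}. We use the second name. This paper is about the question that opens~\cite{FGK16}: if a polynomial has nonnegative coefficients, can forbidding subtraction dramatically increase its complexity? The same paper also asks for a natural computational problem that exhibits a large gap. We answer both questions under a standard complexity assumption.

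\paragraph{Existing work.}
The situation is well understood when division is forbidden as well, that is, for \emph{monotone} circuits. Valiant~\cite{Val80} proved that subtraction can then save an exponential factor, and Jerrum and Snir~\cite{JS82} gave further examples. A recent one is the complement of a set family with a small monotone circuit~\cite[Corollary~8.11]{Neg26}.

Such lower bounds need not survive division. Positive circuits of polynomial size are known for Schur polynomials~\cite{Koe07,FGK16}, for directed and undirected spanning trees~\cite{FGK16} and for bases of regular matroids~\cite{HKL25}. Heinrich and M\"uller~\cite{HM21} built them for the independence polynomials of strongly orderable graphs. Their method deletes one vertex at a time, takes out a factor, and compensates by changing the weights of the remaining vertices. All gates of the resulting circuit are positive on positive inputs, and they use this to evaluate it in floating point arithmetic.

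On the side of lower bounds, an exponential gap between general and positive circuits is proved in~\cite{FGK16}. The example has a negative coefficient, and the proof shows that any way of writing it as a quotient of polynomials with nonnegative coefficients has enormous degree. This argument says nothing about a polynomial whose coefficients are nonnegative to begin with. Hrube\v{s} and Yehudayoff~\cite{HY23} study monotone computation with division through Newton polytopes. To our knowledge, no superpolynomial gap for polynomials with nonnegative coefficients was known, even under a complexity assumption. Figure~\ref{fig:results} summarises the situation.

\begin{figure}
\begin{center}
\tikzset{ns/.style={draw, rectangle, rounded corners=3pt, align=center}}
\begin{tikzpicture}[xscale=2.4, yscale=1.1]
\node[ns] (zo) at (1,1.3) {$0/1$ coefficients,\\ small formulas \textbf{[here]}};
\node[ns] (pm) at (3,1.3) {P-matrices\\ \textbf{[here]}};
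\node[ns] (qf) at (5,1.3) {copositive quadratic\\ forms \textbf{[here]}};
\node[ns] (so) at (1,-1.1) {strongly orderable\\ graphs \cite{HM21}};
\node[ns] (pd) at (3,-1.1) {positive definite\\ matrices \textbf{[here]}};
\node[ns] (rm) at (5,-1.1) {regular matroids\\ \cite{HKL25}};
\node[ns] (sc) at (1,-2.3) {Schur polynomials \cite{Koe07}};
\node[ns] (st) at (5,-2.3) {spanning trees \cite{FGK16}};
\draw (pm) -- (pd);
\draw (rm) -- (st);
\draw[line width=2pt, draw opacity=0.5] (0,0) -- (6,0);
\node[anchor=south west] at (0,0) {\scriptsize Superpolynomial unless $\coNP\subseteq\MA$};
\node[anchor=north west] at (0,0) {\scriptsize Polynomial};
\end{tikzpicture}
\end{center}
\caption{\label{fig:results}Size of positive circuits for some families that have small general circuits.}
\end{figure}

\paragraph{Our result.}
For an $n\times n$ matrix $A$, let $Z_A=\det(A+X)$, where $X$ is the diagonal matrix of the variables $x_1,\dots,x_n$. The coefficients of $Z_A$ are the principal minors of $A$. Up to inverting the variables, it is the partition function of a determinantal point process. If all these minors are positive, $A$ is a \emph{P-matrix}. For a graph $G$ with adjacency matrix $A_G$ and an integer $k\ge1$, let
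\[ q_{G,k}=(2k+1)\,x\tr(I+A_G)x-2(x_1+\dots+x_n)^2\;. \]
Our main result is the following. Its assumption holds unless the polynomial hierarchy collapses.

\begin{theorem}\label{thm:lower}
If $\coNP\not\subseteq\MA$, then none of the following families has positive circuits of polynomial size:
\begin{enumerate}
\item[(i)] the nonzero multilinear polynomials with coefficients in $\{0,1\}$ that are the difference of two monotone formulas of linear size;
\item[(ii)] the polynomials $Z_A$, where $A$ is an integer P-matrix, with size measured against the bit length of $A$;
\item[(iii)] the quadratic forms $q_{G,k}$, where $k\le n$ and $G$ has no independent set of size $k+1$.
\end{enumerate}
In (i) and (ii) this remains true if the circuit is allowed to compute any nonzero polynomial multiple of the given polynomial. If $\coNP\not\subseteq\ER$, all these statements hold even when the circuits may use arbitrary positive real constants at unit cost.
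\end{theorem}

Every polynomial in the theorem has a small general circuit, and also has some positive circuit. Family (i) answers the first question of~\cite{FGK16}, and families (ii) and (iii) are natural examples. The Newton polytope in (ii) is always the cube, so the difficulty is not visible in the set of monomials.

The size of a circuit normally includes the bit length of its constants. The convention of~\cite{FGK16} makes positive integer constants free, and for that convention we need the last sentence of the theorem, whose assumption is less studied. Also, the theorem bounds the worst case in each family and does not identify the hard members.

The deletion scheme of~\cite{HM21} makes sense for $Z_A$, where it is Gaussian elimination. For a P-matrix every factor that is taken out is a positive function, but by Theorem~\ref{thm:lower} these factors should not have small positive circuits in general. Our second result, which is unconditional, shows that they do for positive definite matrices.

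\begin{theorem}\label{thm:pd}
Given an integer matrix $A$ such that $A+A\tr$ is positive definite, a positive circuit for $Z_A$ can be built in polynomial time.
\end{theorem}

Our last result explains why Theorem~\ref{thm:lower} has an assumption.

\begin{theorem}\label{thm:barrier}
Assume $\VP=\VNP$. Let $f$ be a multilinear polynomial in $n$ variables whose $2^n$ coefficients are all positive. If $f$ has a constant-free circuit of size and formal degree at most $s$, then it has a positive circuit of size $\poly(s)$.
\end{theorem}

Hence the lower bound for P-matrices follows from the non-collapse of the polynomial hierarchy, and it implies $\VP\ne\VNP$.

\paragraph{Overview.}
Section~\ref{sec:defs} contains the definitions and the known results that we use. In Section~\ref{sec:tech} we outline the proofs and establish three technical lemmas. Theorems~\ref{thm:lower}, \ref{thm:pd} and~\ref{thm:barrier} are proved in Sections~\ref{sec:lower}, \ref{sec:pd} and~\ref{sec:barrier}.

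\section{Problem definition and notations}\label{sec:defs}

\subsection{Polynomials and matrices}

We write $\Orth=(0,\infty)^n$ and $x^S=\prod_{i\in S}x_i$. We also use throughout the rational functions
\[ y_i=\frac{x_i}{1+x_i}\qquad\text{and}\qquad \bar y_i=1-y_i=\frac1{1+x_i}\;. \]
If $x^S$ has a nonzero coefficient in a multilinear polynomial $f$, then $f$ takes the sign of this coefficient somewhere on $\Orth$. To see this, put $x_i=t$ for $i\in S$ and $x_i=1/t$ otherwise, and let $t\to\infty$.

The principal submatrix of $A$ indexed by $T$ is $A[T]$, and $\det A[\varnothing]=1$. Thus $Z_A=\sum_S\det A[\bar S]\,x^S$, where $\bar S$ is the complement of $S$. The size of a largest independent set of $G$ is $\alpha(G)$.

\begin{proposition}[\cite{Cox94}]\label{prop:coxson}
Deciding whether an integer matrix is a P-matrix is $\coNP$-complete.
\end{proposition}

\begin{proposition}[\cite{MS65}]\label{prop:ms}
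The minimum of $x\tr(I+A_G)x$ over all $x\ge0$ with $\sum_ix_i=1$ is $1/\alpha(G)$.
\end{proposition}

\subsection{Arithmetic circuits}

A \textbf{circuit} has input gates, labelled by variables or rational constants, and gates of in-degree two, labelled by $+$, $-$, $\times$ or $/$. Its \textbf{size} is the number of gates plus the total bit length of the constants. It is \textbf{positive} if it has no subtraction and its constants are positive, and \textbf{monotone} if moreover it has no division. Each gate of a positive circuit computes a rational function that is defined and positive on all of $\Orth$. With \textbf{unit-cost constants}, any positive real may be used and only gates are counted.

A circuit is \textbf{constant-free} if it has no division and its constants lie in $\{0,1,-1\}$. The \textbf{formal degree} of a gate is $1$ at the inputs, the maximum over the two predecessors at $+$ and $-$, and their sum at $\times$. An integer with $b$ bits has a constant-free circuit of size $O(b)$ and formal degree $1$. The determinant has constant-free circuits of polynomial size and formal degree, which can be built in polynomial time~\cite{MV97}.

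We need two ways to test identities. The first is that deciding whether a division-free circuit with integer constants computes the zero polynomial is in $\mathsf{coRP}$~\cite{IM83}. The second is the Witness Theorem.

\begin{proposition}[{\cite[Chapter~7]{BCSS98}}]\label{prop:witness}
There is a polynomial $\rho$ with the following property. Let $E(b_1,\dots,b_r,x_1,\dots,x_n)$ have a constant-free circuit of size $\tau\ge r+n$, let $R=2^{\rho(\tau)}$, and let $b$ be a vector of algebraic numbers. If $E(b,\beta^R,\beta^{R^2},\dots,\beta^{R^n})=0$ for every $\beta\in\{2,b_1,\dots,b_r\}$, then $E(b,x)$ is the zero polynomial in $x$.
\end{proposition}

\subsection{Complexity classes}

The class $\MA$ consists of the languages with proofs of polynomial length that can be checked in randomised polynomial time. If $\coNP\subseteq\MA$, then the polynomial hierarchy collapses~\cite{BHZ87}. The class $\ER$ consists of the languages that reduce in polynomial time to the existential theory of the reals. It is closed under nondeterministic polynomial-time reductions.

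A family of polynomials is in $\VP$ if it has constant-free circuits of polynomial size and formal degree. It is in $\VNP$ if its members have the form $\sum_{e\in\{0,1\}^m}g(x,e)$, with $m$ polynomially bounded and the polynomials $g$ forming a family in $\VP$. The constant-free version of Valiant's conjecture states that these two classes differ.

\begin{proposition}[\cite{ABKM09,Bur09}]\label{prop:bits}
If $\VP=\VNP$, then the following problem has Boolean circuits of polynomial size: given a constant-free circuit computing a nonnegative integer, and an index $j$ in binary, find the $j$-th bit of this integer.
\end{proposition}

Indeed, the problem lies in the counting hierarchy~\cite{ABKM09}, and this hierarchy has polynomial-size Boolean circuits if the permanent has polynomial-size constant-free circuits~\cite{Bur09}.

\section{Outline and technical results}\label{sec:tech}

The evaluation procedure of~\cite{HM21} rests on the fact that a positive circuit has no cancellation at any point of $\Orth$. For the lower bound we read this fact as a proof: a positive circuit for $f$ certifies that $f$ is positive on $\Orth$, and it can be checked by an identity test. It then remains to find easy polynomials that have nonnegative coefficients when a $\coNP$ statement is true, and that change sign when it is false. The use of arithmetic circuits as proofs checked by identity testing comes from the Ideal Proof System of Grochow and Pitassi~\cite{GP18}, which was extended to inequalities in~\cite{AGHT20}.

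For the upper bounds we need to handle quantities of unknown sign inside a positive circuit. We store such a quantity $h$ as the pair $M+h$, $M-h$, in the spirit of Hrube\v{s}'s simulation of general circuits by monotone ones~\cite{Hru20}. This alone only computes $f$ up to a large offset. Division lets us remove the offset whenever $f$ is a sum of squares with an exponentially small margin.

\begin{lemma}\label{lem:certificate}
Let $\Pi$ be a $\coNP$-hard language. Suppose that from a word $w$ we can build in polynomial time a division-free circuit with integer constants for a polynomial $f_w$, and that $f_w$ takes both signs on $\Orth$ whenever $w\notin\Pi$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] for every $w\in\Pi$, the polynomial $f_w$ has a positive circuit of size $\poly(|w|)$;
\item[(b)] all $f_w$ are multilinear, and for every $w\in\Pi$ some nonzero polynomial multiple of $f_w$ has a positive circuit of size $\poly(|w|)$.
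\end{enumerate}
Then $\coNP\subseteq\MA$. If the positive circuits have unit-cost constants, then $\coNP\subseteq\ER$.
\end{lemma}

\begin{proof}
Write $f=f_w$, and let $C$ be any positive circuit. Represent each gate of $C$ by a numerator and a denominator, following the usual rules for fractions. A rational constant is represented by two positive integers, and a unit-cost constant $b$ by $b/1$. This gives monotone circuits, of size linear in that of $C$, for polynomials $N$ and $D$ such that $C$ computes $N/D$. Both are positive on $\Orth$.

From $C$ and $w$ we build small division-free circuits for some \emph{test polynomials}, with two properties. They all vanish identically if $C$ is a circuit as in the hypothesis. If $w\notin\Pi$, then at least one of them is nonzero, whatever $C$ is.

In case (a) the only test polynomial is $N-fD$. It vanishes identically exactly when $C$ computes $f$, and in that case $f$ is positive on $\Orth$.

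In case (b), for each $i$ write $f=f_{i,0}+x_if_{i,1}$, where $f_{i,0}$ and $f_{i,1}$ do not depend on $x_i$. Both have small circuits, obtained by substituting $0$ and $1$ for $x_i$. Run the circuit of $N$ with the fraction $-f_{i,0}/f_{i,1}$ in place of $x_i$, again keeping numerators and denominators. The final denominator is a power $f_{i,1}^e$. Let $E_i$ be $f_{i,1}$ times the final numerator. Wherever $f_{i,1}\neq0$ we have
\begin{equation}\label{eq:test}
E_i=f_{i,1}^{\,e+1}\cdot N\big|_{x_i=-f_{i,0}/f_{i,1}}\;.
\end{equation}
The test polynomials are $E_1,\dots,E_n$. If $C$ computes a polynomial multiple of $f$, then $N$ vanishes wherever $f$ does, so each $E_i$ is zero.

Now let $w\notin\Pi$, and take two points of $\Orth$ at which $f$ has opposite signs. After a small perturbation, $f$ is nonzero at every point obtained by mixing their coordinates. Going from one point to the other, one coordinate at a time, we find a segment parallel to some axis $i$ along which $f$ changes sign. This segment contains a point $\xi\in\Orth$ with $f(\xi)=0$ and $f_{i,1}(\xi)\ne0$. By~\eqref{eq:test}, $E_i(\xi)=f_{i,1}(\xi)^{e+1}N(\xi)\neq0$.

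In both cases $\Pi\in\MA$: the proof is the circuit $C$, and the verifier runs the randomised identity test on the test polynomials.

With unit-cost constants, we guess $C$ except for its constants $b_1,\dots,b_r$, which we treat as variables. Consider the sentence stating that there is $b>0$ for which each test polynomial vanishes at the $r+1$ points of Proposition~\ref{prop:witness}. Using repeated squaring and one auxiliary variable per gate, it is an existential sentence of polynomial length. If $w\in\Pi$, it is true for some guess. Conversely, if it is true for some guess, then it has a real algebraic solution $b$. For this $b$ all test polynomials vanish identically, so $w\in\Pi$. Hence $\Pi\in\ER$.
\end{proof}

In the next two lemmas a positive circuit is being extended, and the \emph{cost} of a step is the increase in its size.

\begin{definition}
Let $M>0$ be rational. A rational function $h$ is \textbf{$M$-bounded} if both $M+h$ and $M-h$ are computed at gates of the positive circuit under construction.
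\end{definition}

\begin{lemma}\label{lem:rules}
The first three rules below have cost linear in the bit length of the numbers involved.
\begin{enumerate}
\item[(a)] The functions $y_i$ and $\bar y_i$ can be made $1$-bounded. A rational constant $c$ can be made $M$-bounded for any $M>|c|$. An $M$-bounded function can be made $M'$-bounded for any $M'\ge M$.
\item[(b)] If $h$ is $M$-bounded and $h'$ is $M'$-bounded, then $h\pm h'$ can be made $(M+M')$-bounded and $hh'$ can be made $MM'$-bounded.
\item[(c)] If the circuit computes $h-\sigma$ for a rational $\sigma>0$, then $1/h$ can be made $(1/\sigma)$-bounded.
\item[(d)] If a constant-free circuit with $s$ gates and formal degree $d$ is applied to $2$-bounded functions, then its output can be made $2^{sd}$-bounded at cost $O(s^2d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the rule for sums are immediate. For products we use
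\[ 2(MM'\pm hh')=(M+h)(M'\pm h')+(M-h)(M'\mp h')\;. \]
For (c), we compute $h=(h-\sigma)+\sigma$, then $1/\sigma+1/h$, and then $1/\sigma-1/h=(h-\sigma)/(\sigma h)$.

For (d), keep only the gates that the output depends on, and number them in topological order. We make gate $t$, of formal degree $d_t$, $2^{td_t}$-bounded. This is possible for inputs by (a). For a sum or difference, (b) gives a bound of at most $2\cdot2^{(t-1)d_t}$, and for a product a bound of at most $2^{(t-1)d_t}$. In both cases we raise the bound to $2^{td_t}$ by (a), at cost $O(sd)$.
\end{proof}

The last lemma is an application of Graeffe's root squaring.

\begin{lemma}\label{lem:square}
Let $k,m\ge0$ be integers. If $h$ is $2^m$-bounded, then $h^2+2^{-k}$ can be computed at cost $O((k+m+1)^2)$.
\end{lemma}

\begin{proof}
Let $a=2^m+h$, $b=2^m-h$ and $\eta=2^{-k-2m}$, and define $Q_\eta(a,b)=(a-b)^2+\eta ab$. Then
\[ 4(h^2+2^{-k})=(a-b)^2+\eta(a+b)^2=Q_\eta(a,b)+\eta(a^2+ab+b^2)\;, \]
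so it suffices to compute $Q_\eta(a,b)$. For $0<\eta\le1$, expanding shows that
\[ Q_\eta(a,b)=\frac{Q_{2\eta}(a^2,b^2)+\eta(2-\eta)a^2b^2}{a^2+b^2+(2-\eta)ab}\;. \]
After $k+2m+1$ applications of this identity the parameter equals $2$, and $Q_2$ is the sum of the squares of its two arguments. Each application uses $O(1)$ gates and constants with $O(k+m+1)$ bits.
\end{proof}

\section{Proof of the main theorem}\label{sec:lower}

We construct three families to which Lemma~\ref{lem:certificate} applies.

Let $\varphi$ be a CNF formula with at least one variable and between one and three literals in each clause. By adding the clauses $v\vee\neg v$, we may assume that every variable occurs with both signs. Let $V$ be the set of occurrences of literals in $\varphi$, and view each clause $K$ as a subset of $V$. Let $P_v$ and $N_v$ be the sets of positive and of negative occurrences of the variable $v$. Define
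\[ f_\varphi=\prod_{o\in V}(1+x_o)-\Big(\prod_v\big(x^{P_v}+x^{N_v}\big)+\prod_K\ \sum_{\varnothing\ne T\subseteq K}x^T\Big)\;. \]
This is a difference of two monotone formulas of size $O(|V|)$.

\begin{lemma}\label{lem:cnf}
The polynomial $f_\varphi$ is multilinear and has constant term $1$. If $\varphi$ is unsatisfiable, its coefficients lie in $\{0,1\}$. If $\varphi$ is satisfiable, it has a coefficient equal to $-1$.
\end{lemma}

\begin{proof}
The sets $P_v$ and $N_v$ are nonempty and partition $V$. So the product over $v$ is $\sum_{S\in\mathcal A}x^S$, where $\mathcal A$ contains, for each truth assignment, the set of occurrences that it makes true. The clauses also partition $V$. So the product over $K$ is $\sum_{S\in\mathcal B}x^S$, where $\mathcal B$ consists of the sets that meet every clause. The coefficient of $x^S$ in $f_\varphi$ is therefore $1-[S\in\mathcal A]-[S\in\mathcal B]$. The empty set lies in neither family, and the two families intersect exactly when $\varphi$ is satisfiable.
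\end{proof}

For matrices we must exclude the borderline case, in which the smallest principal minor is zero.

\begin{lemma}\label{lem:matrix}
Let $A$ be an $n\times n$ integer matrix whose entries have absolute value at most $a$, where $a\ge1$ is an integer. Let $B=kA-I$ with $k=(2na)^n+1$. If $A$ is a P-matrix, so is $B$. Otherwise $B$ has a negative principal minor.
\end{lemma}

\begin{proof}
Every minor of $A$ has absolute value at most $(na)^n$. If $A$ is a P-matrix and $T\neq\varnothing$, then
\[ \det B[T]=\sum_{U\subseteq T}(-1)^{|T\setminus U|}k^{|U|}\det A[U]\ \ge\ k^{|T|}-k^{|T|-1}\,2^n(na)^n>0\;. \]
Conversely, if $B$ has no negative principal minor, then for every $T$ we have
\[ k^{|T|}\det A[T]=\det(B[T]+I)=\sum_{U\subseteq T}\det B[U]\ge1\;, \]
so $A$ is a P-matrix.
\end{proof}

The third family comes from the copositive formulation of the independence number, whose connection with P\'olya's theorem was studied by de Klerk and Pasechnik~\cite{dKP02}.

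\begin{lemma}\label{lem:quadratic}
If $\alpha(G)\le k$, then $q_{G,k}$ has a positive circuit. Otherwise it takes both signs on $\Orth$.
\end{lemma}

\begin{proof}
If $\alpha(G)\le k$, Proposition~\ref{prop:ms} gives $q_{G,k}(x)\ge(\sum_ix_i)^2/k$ for all $x\ge0$. By P\'olya's theorem~\cite{Pol28}, the product $(\sum_ix_i)^r\,q_{G,k}$ has positive coefficients for large $r$. Dividing by $(\sum_ix_i)^r$ gives a positive circuit.

Otherwise, $q_{G,k}$ equals $-(k+1)$ at the indicator vector of an independent set of size $k+1$, and it equals $2k-1>0$ at a unit vector. By continuity both signs occur on $\Orth$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), let $\Pi$ be the set of unsatisfiable formulas of the above form, and use $f_\varphi$. By Lemma~\ref{lem:cnf}, it belongs to family (i) when $\varphi\in\Pi$. Otherwise it has coefficients of both signs, so it takes both signs on $\Orth$.

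For (ii), let $\Pi$ be the set of integer P-matrices, which is $\coNP$-hard by Proposition~\ref{prop:coxson}. To a matrix $A$ associate $Z_B$, with $B$ as in Lemma~\ref{lem:matrix}. The bit length of $B$ is polynomial in that of $A$. If $A\in\Pi$, then $Z_B$ belongs to family (ii). Otherwise $Z_B$ has a negative coefficient, while the coefficient of $x_1\cdots x_n$ is $1$. So it takes both signs on $\Orth$.

For (iii), let $\Pi$ be the $\coNP$-complete set of pairs $(G,k)$ with $\alpha(G)\le k\le n$, and use $q_{G,k}$ and Lemma~\ref{lem:quadratic}.

All statements now follow from Lemma~\ref{lem:certificate}, using case (b) for (i) and (ii) and case (a) for (iii).
\end{proof}

The argument is quantitative. A positive circuit of size $s$ for $f_\varphi$ is a proof of unsatisfiability that can be checked in randomised time $\poly(s+|\varphi|)$. If checking such proofs requires time $2^{|\varphi|^{\Omega(1)}}$ in the worst case, then the gap in (i) is $2^{n^{\Omega(1)}}$.

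\section{Positive definite matrices}\label{sec:pd}

We now carry out the deletion scheme for $Z_A$. View $A$ as a weighted digraph, in which vertex $k$ has weight $x_k+a_{kk}$. Deleting a vertex and passing to the Schur complement takes out the weight of this vertex as a factor and changes the other weights. When the first $k-1$ vertices are gone, vertex $k$ has weight $x_k+\pi_k$, where
\[ \pi_k=\frac{Z_k}{Z_{k-1}}-x_k\;,\qquad Z_k=Z_{A[\{1,\dots,k\}]}\;,\qquad Z_0=1\;. \]
Thus $Z_A=\prod_k(x_k+\pi_k)$, and we only need a positive circuit for the new weights $\pi_k$. As in~\cite{HM21}, each of them is computed from the earlier ones.

\begin{proof}[Proof of Theorem~\ref{thm:pd}]
Below, ``poly'' denotes a polynomial in the bit length of $A$ that does not depend on $k$. Let $a$ be the largest absolute value of an entry of $A$, and let $H=(A+A\tr)/2$ and $\sigma=(2na)^{-n}/4$. The integer matrix $2H$ has determinant at least $1$, and its eigenvalues lie in $(0,2na]$. So its least eigenvalue is at least $(2na)^{1-n}$, and $H-2\sigma I$ is positive definite. By Gaussian elimination we find in polynomial time positive rationals $d_j$ and rational linear forms $\ell_j$ such that
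\begin{equation}\label{eq:sos}
z\tr Az=2\sigma\sum_{i=1}^nz_i^2+\sum_{j=1}^nd_j\,\ell_j(z)^2\qquad\text{for all }z\;.
\end{equation}

Suppose that the circuit computes $\pi_i-\sigma$ for all $i<k$. We show that it can be extended at cost poly to compute $\pi_k-\sigma$. This proves the theorem by induction.

Let $z$ be the vector of rational functions with $z_k=1$, with $z_i=0$ for $i>k$, and with $((A+X)z)_i=0$ for $i<k$. It exists and is unique, since $Z_{k-1}$ is a nonzero polynomial. By Cramer's rule, $((A+X)z)_k=Z_k/Z_{k-1}$. Hence $z\tr(A+X)z=x_k+\pi_k$, that is,
\begin{equation}\label{eq:pivot}
\pi_k=z\tr Az+\sum_{i<k}x_iz_i^2\;.
\end{equation}

\begin{claim}
All the functions $z_i$ can be made $2^{\poly}$-bounded at cost poly.
\end{claim}

\begin{proof}
Multiplying the $i$-th equation for $z$ by $\bar y_i$ gives
\[ y_iz_i+\bar y_i\sum_{j<k}a_{ij}z_j=-\bar y_ia_{ik}\qquad(i<k)\;. \]
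The determinant of this system is $Z_{k-1}\prod_{i<k}\bar y_i=\prod_{i<k}\delta_i$, where $\delta_i=y_i+\bar y_i\pi_i$. We can compute
\[ \delta_i-\sigma=(1-\sigma)y_i+\bar y_i(\pi_i-\sigma)\;, \]
so Lemma~\ref{lem:rules}(c) makes $1/\delta_i$ $(1/\sigma)$-bounded. By Cramer's rule, $z_i$ is $\prod_{j<k}1/\delta_j$ times a determinant whose entries are integer linear combinations of the $y_j$ and $\bar y_j$. Lemma~\ref{lem:rules}(d) makes this determinant $2^{\poly}$-bounded, and Lemma~\ref{lem:rules}(b) handles the product.
\end{proof}

For $i<k$, put $w_i=(1+x_i)z_i$. The equations for $z$ give $w_i=z_i-(Az)_i$. So the $w_i$, like the $\ell_j(z)$, are rational linear forms in $z$, and they can be made $2^{\poly}$-bounded too. Since $x_iz_i^2=y_i\bar y_iw_i^2$, equations~\eqref{eq:sos} and~\eqref{eq:pivot} give
\[ \pi_k-\sigma=\sigma+2\sigma\sum_{i<k}z_i^2+\sum_jd_j\ell_j(z)^2+\sum_{i<k}y_i\bar y_iw_i^2\;. \]
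We spend the margin $\sigma$ on the squares. Let $\Lambda=(2\sigma+1)(k-1)+\sum_jd_j$, and choose a power of two $\eta$ with $2^{-\poly}\le\eta\le1$ and $\eta\Lambda<\sigma$. Using $1-y_i\bar y_i=y_i^2+y_i\bar y_i+\bar y_i^2$, we obtain
\begin{align*}
\pi_k-\sigma={}&(\sigma-\eta\Lambda)+2\sigma\sum_{i<k}(z_i^2+\eta)+\sum_jd_j\big(\ell_j(z)^2+\eta\big)\\
&+\sum_{i<k}y_i\bar y_i(w_i^2+\eta)+\eta\sum_{i<k}(y_i^2+y_i\bar y_i+\bar y_i^2)\;.
\end{align*}
The first term is a positive constant. By Lemma~\ref{lem:square}, all the other terms can be computed at cost poly. Every step of the construction takes polynomial time.
\end{proof}

\section{The role of the assumption}\label{sec:barrier}

The idea behind Theorem~\ref{thm:barrier} is to write $f$, up to an easy factor, as $1-u$ with $0\le u<1$. It then suffices to compute $1-u^N$ for an exponentially large $N$. The function $u^N$ is tiny, and the assumption $\VP=\VNP$ provides a circuit in which this is apparent. To apply the assumption, we replace high powers by new variables and expand coefficients in binary, as in~\cite{Bur09,KP11}.

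\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
The assumption gives a constant $c$ with the following property. If $g(x,e)$ has a constant-free circuit of size and formal degree at most $r\ge2$, and $e$ consists of at most $r$ variables, then the sum of $g(x,e)$ over all Boolean $e$ has such a circuit with $r^c$ in place of $r$. Otherwise the worst examples for each $r$ would form a family in $\VNP\setminus\VP$.

Write $f=\sum_Sc_Sx^S$. The $c_S$ are positive integers, and $n\le s$. The polynomial
\[ F(a,b)=\sum_Sc_S\,a^Sb^{\bar S}=\sum_{e\in\{0,1\}^n}f(e)\prod_i\big(e_ia_i+(1-e_i)(b_i-a_i)\big) \]
has a constant-free circuit of size and formal degree $\poly(s)$. By Lemma~\ref{lem:rules}(d), the function $p=F(y,\bar y)$ can be made $2^L$-bounded, where $1\le L\le\poly(s)$. So $u=1-2^{-L}p$ has a small positive circuit.

View $u$ as a polynomial in $y$. For $y\in[0,1]^n$ the value of $p$ is a convex combination of the $c_S$, so $0\le u\le1-2^{-L}$. Let $\kappa$ be a positive integer to be chosen later, and put $K=2^\kappa$ and $N=2^{L+\kappa}$. Then $0\le u^N\le2^{-K}$ on $[0,1]^n$. Moreover,
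\[ f=2^L\prod_i(1+x_i)\cdot\frac{1-u^N}{\prod_{r<L+\kappa}(1+u^{2^r})}\;, \]
so it remains to compute $1-u^N$.

Let $T_k$ be the Chebyshev polynomial, defined by $T_k((z+z^{-1})/2)=(z^k+z^{-k})/2$. Put $R=L+\kappa+2$ and $B=(L+2n)N-K\ge0$. Consider the quantities
\[ t_{i,r}=T_{2^r}(2y_i-1)\quad(0\le r<R)\qquad\text{and}\qquad\theta_r=2^{-2^r}\quad(0\le r\le\log_2(B+1))\;. \]

\begin{claim}\label{cl:expand}
We have $2^Ku^N=\Phi(t,\theta)$, where $\Phi$ has a constant-free circuit of size and formal degree $\poly(s+\kappa)$.
\end{claim}

\begin{proof}
Substitute $y_i=(1+z_i)^2/(4z_i)$, so that $\bar y_i=-(1-z_i)^2/(4z_i)$ and $2y_i-1=(z_i+z_i^{-1})/2$. Then
\[ G(z)=\big(2^{L+2n}z_1\cdots z_n\big)^Nu^N=\Big(2^{L+2n}z_1\cdots z_n-F\big(((1+z_i)^2)_i,(-(1-z_i)^2)_i\big)\Big)^N \]
is an integer polynomial of degree at most $2N$ in each variable. It has a constant-free circuit of size $\poly(s+\kappa)$. Write $G=\sum_mg_mz^m$, where $m$ ranges over $\{0,\dots,4N-1\}^n$. If all $z_i$ have modulus $1$, then $y\in[0,1]^n$, and so $|G(z)|\le2^B$. Hence $|g_m|\le2^B$ for all $m$. Averaging over the substitutions $z_i\mapsto z_i^{-1}$, which do not change $u$, gives
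\begin{equation}\label{eq:cheb}
2^Ku^N=\sum_m2^{-B}g_m\prod_iT_{|m_i-N|}(2y_i-1)\;.
\end{equation}

We first deal with the coefficients. Let $W$ be the least power of two greater than $B+1$, and let $\langle m\rangle=\sum_im_i(4N)^{i-1}$. The integer
\[ \sum_m(g_m+2^B)\,2^{W\langle m\rangle}=G\big(2^W,2^{4NW},\dots,2^{(4N)^{n-1}W}\big)+2^B\prod_{j<nR}\big(1+2^{W2^j}\big) \]
has a constant-free circuit of size $\poly(s+\kappa)$. Its digits in base $2^W$ are the numbers $g_m+2^B\in[0,2^{B+1}]$. For $0\le\ell\le B+1$, let $\gamma(m,\ell)$ be the bit of $g_m+2^B$ in position $B+1-\ell$, minus $1$ if $\ell=1$. Then
\[ 2^{-B}g_m=2\sum_{\ell=0}^{B+1}\gamma(m,\ell)\,2^{-\ell}\;. \]
By Proposition~\ref{prop:bits}, a Boolean circuit of size $\poly(s+\kappa)$ computes $\gamma(m,\ell)\in\{0,1,-1\}$ from $m$ and $\ell$.

Next we express the other factors in terms of $t$ and $\theta$. If $\ell_r$ are the bits of $\ell$, then $2^{-\ell}=\prod_r(1-\ell_r+\ell_r\theta_r)$. Now fix $i$ and put $\iota=(z_i-z_i^{-1})/2$. We have
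\[ \iota^2=t_{i,0}^2-1\qquad\text{and}\qquad z_i^{2^r}=t_{i,r}+\iota\prod_{j<r}2t_{i,j}\;. \]
For $k<4N$ with bits $k_r$, multiply out $z_i^k=\prod_{r<R}(1-k_r+k_rz_i^{2^r})$ one factor at a time, keeping the result in the form $\mu+\iota\nu$. Exchanging $z_i$ and $z_i^{-1}$ shows that $\mu=T_k(2y_i-1)$. This computes $T_k(2y_i-1)$ from the $k_r$ and the $t_{i,r}$ by a constant-free circuit of size and formal degree $\poly(R)$.

Thus~\eqref{eq:cheb} is a sum over the bits of $m$, of $\ell$ and of $k_1,\dots,k_n$. A Boolean circuit computes $\gamma(m,\ell)$ and checks that $\ell\le B+1$ and $k_i=|m_i-N|$. As in Valiant's criterion, we also sum over the values of its gates, and multiply by one polynomial of constant degree per gate to check these values. The summand then has a constant-free circuit of size and formal degree $\poly(s+\kappa)$. By the first paragraph of the proof, so does the sum $\Phi$.
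\end{proof}

\begin{claim}\label{cl:inputs}
All the $t_{i,r}$ and $\theta_r$ can be made $2$-bounded at cost $\poly(s+\kappa)$.
\end{claim}

\begin{proof}
The constant $\theta_0=1/2$ can be made $1$-bounded, and then so can each $\theta_{r+1}=\theta_r^2$, by Lemma~\ref{lem:rules}(b). The function $t_{i,0}$ can be made $1$-bounded, as $1+t_{i,0}=2y_i$ and $1-t_{i,0}=2\bar y_i$. We make $t_{i,r}$ $(1+8^{r-R})$-bounded by induction on $r$. Write $t=t_{i,r}$ and $\varepsilon=8^{r-R}\le1/8$. Since $t_{i,r+1}=2t^2-1$, we have
\begin{align*}
1+8\varepsilon+t_{i,r+1}&=2(t^2+4\varepsilon)\;,\\
1+8\varepsilon-t_{i,r+1}&=2(1+\varepsilon+t)(1+\varepsilon-t)+(4\varepsilon-2\varepsilon^2)\;.
\end{align*}
The first line is computed by Lemma~\ref{lem:square}, and the second directly.
\end{proof}

By the two claims and Lemma~\ref{lem:rules}(d), $\Phi(t,\theta)$ can be made $2^\lambda$-bounded at cost $\poly(s+\kappa)$, where $\lambda\le(s+\kappa)^{c'}$ for a constant $c'$ independent of $s$ and $\kappa$. Choose the least $\kappa$ with $2^\kappa>(s+\kappa)^{c'}$. Then $\lambda<K\le\poly(s)$, and
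\[ 1-u^N=2^{-K}\big(2^\lambda-\Phi(t,\theta)\big)+\big(1-2^{\lambda-K}\big) \]
has a positive circuit of size $\poly(s)$.
\end{proof}

Theorem~\ref{thm:barrier} applies to $Z_A$ for every integer P-matrix $A$. It also applies to $2f_\varphi+\prod_o(1+x_o)$ for unsatisfiable $\varphi$. The coefficients of this polynomial lie in $\{1,3\}$, and the proof of Theorem~\ref{thm:lower}(i) works for it without change.

\section{Conclusion}

Unless the polynomial hierarchy collapses, division does not make up for the loss of subtraction, even for polynomials with $0/1$ coefficients and very small formulas. For principal minors, the deletion scheme succeeds on positive definite matrices, and under the same assumption no method succeeds on all P-matrices.

Several questions remain. We do not know whether the lower bound with unit-cost constants follows from the non-collapse of the polynomial hierarchy alone. Our proof of Theorem~\ref{thm:barrier} uses that no coefficient vanishes, so it does not rule out an easier unconditional separation for polynomials with a complicated Newton polytope. Finally, an extension of Theorem~\ref{thm:pd} to positive semidefinite matrices would also cover the basis generating polynomials of regular matroids treated in~\cite{HKL25}.

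\begin{thebibliography}{ABKM09}

\bibitem[ABKM09]{ABKM09} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen and P.~B. Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38 (2009), 1987--2006.

\bibitem[AGHT20]{AGHT20} Y.~Alekseev, D.~Grigoriev, E.~A. Hirsch and I.~Tzameret. Semi-algebraic proofs, IPS lower bounds, and the $\tau$-conjecture: can a natural number be negative? \emph{Proc. STOC} 2020, 54--67.

\bibitem[BCSS98]{BCSS98} L.~Blum, F.~Cucker, M.~Shub and S.~Smale. \emph{Complexity and Real Computation}. Springer, 1998.

\bibitem[BHZ87]{BHZ87} R.~B. Boppana, J.~H{\aa}stad and S.~Zachos. Does co-NP have short interactive proofs? \emph{Inform. Process. Lett.} 25 (1987), 127--132.

\bibitem[B\"ur09]{Bur09} P.~B\"urgisser. On defining integers and proving arithmetic circuit lower bounds. \emph{Comput. Complexity} 18 (2009), 81--103.

\bibitem[Cox94]{Cox94} G.~E. Coxson. The P-matrix problem is co-NP-complete. \emph{Math. Programming} 64 (1994), 173--178.

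\bibitem[dKP02]{dKP02} E.~de Klerk and D.~V. Pasechnik. Approximation of the stability number of a graph via copositive programming. \emph{SIAM J. Optim.} 12 (2002), 875--892.

\bibitem[FGK16]{FGK16} S.~Fomin, D.~Grigoriev and G.~Koshevoy. Subtraction-free complexity, cluster transformations, and spanning trees. \emph{Found. Comput. Math.} 16 (2016), 1--31.

\bibitem[GP18]{GP18} J.~A. Grochow and T.~Pitassi. Circuit complexity, proof complexity, and polynomial identity testing: the Ideal Proof System. \emph{J. ACM} 65 (2018), article 37.

\bibitem[HKL25]{HKL25} C.~Hertrich, S.~Kober and G.~Loho. Arithmetic circuits and neural networks for regular matroids. arXiv:2511.02406. Extended abstract in \emph{Proc. IPCO} 2026.

\bibitem[HM21]{HM21} M.~Heinrich and H.~M\"uller. Counting independent sets in strongly orderable graphs. arXiv preprint, January 2021.

\bibitem[Hru20]{Hru20} P.~Hrube\v{s}. On $\epsilon$-sensitive monotone computations. \emph{Comput. Complexity} 29 (2020), article 6.

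\bibitem[HY23]{HY23} P.~Hrube\v{s} and A.~Yehudayoff. Shadows of Newton polytopes. \emph{Israel J. Math.} 256 (2023), 311--343.

\bibitem[IM83]{IM83} O.~H. Ibarra and S.~Moran. Probabilistic algorithms for deciding equivalence of straight-line programs. \emph{J. ACM} 30 (1983), 217--228.

\bibitem[JS82]{JS82} M.~Jerrum and M.~Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM} 29 (1982), 874--897.

\bibitem[Koe07]{Koe07} P.~Koev. Accurate computations with totally nonnegative matrices. \emph{SIAM J. Matrix Anal. Appl.} 29 (2007), 731--751.

\bibitem[KP11]{KP11} P.~Koiran and S.~Perifel. Interpolation in Valiant's theory. \emph{Comput. Complexity} 20 (2011), 1--20.

\bibitem[MS65]{MS65} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem[MV97]{MV97} M.~Mahajan and V.~Vinay. Determinant: combinatorics, algorithms, and complexity. \emph{Chicago J. Theoret. Comput. Sci.} (1997), article 5.

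\bibitem[Neg26]{Neg26} \emph{d-DNNF is not polynomially closed under negation}. arXiv:2612.32138, 2026.

\bibitem[P\'ol28]{Pol28} G.~P\'olya. \"Uber positive Darstellung von Polynomen. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 73 (1928), 141--145.

\bibitem[Val80]{Val80} L.~G. Valiant. Negation can be exponentially powerful. \emph{Theoret. Comput. Sci.} 12 (1980), 303--314.

\end{thebibliography}

\end{document}
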